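\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,a4wide,amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\textup{loc}}
\newcommand{\Ds}{\mathcal{D}^{s,2}(\R^N)}
\newcommand{\Hr}{H^s_{0,\textup{rad}}(B_1)}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Radial solutions with a prescribed number of nodes]{Radial solutions with a prescribed number of nodes for fractional equations with Hardy potentials}
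\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Fractional Laplacian, nodal solutions, simplicity of zeros, Hardy potential}
\subjclass{35R11, 35B05, 35J61, 35J75}

\begin{abstract}
For $N\geq2$ and $1/2\le s<1$, we prove that the subcritical fractional Lane--Emden equation in a ball, with or without an attractive Hardy potential, has for every $k$ a radial solution with exactly $k$ nodal spheres. The result extends to nonlinearities which are not odd. It rests on a substitute for uniqueness in the Cauchy problem: a nontrivial radial solution has no double zeros, and it has the least possible vanishing order at the origin and at the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Throughout the paper $N\geq 2$, $1/2\leq s<1$ and
\[
m:=\frac{N-2s}{2},\qquad n:=\frac{N+2s}{2},\qquad 2^*_s:=\frac{2N}{N-2s}.
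\]
The fractional Laplacian $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$. Its bilinear form is
\[
\E(u,\varphi):=\frac{C_{N,s}}{2}\int_{\R^{2N}}\frac{(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{N+2s}}\dd x\dd y
\]
for a suitable $C_{N,s}>0$. Completing $C_c^\infty(\R^N)$ in the norm $\norm{u}:=\E(u,u)^{1/2}$ gives the space $\Ds\subset L^{2^*_s}(\R^N)$. We write $\Hr$ for the subspace of radial functions which vanish outside the unit ball $B_1$, and $\norm{\cdot}_q$ for the norm of $L^q$. A radial function is identified with its profile $u(r)$, $r=|x|$.

The action of $(-\Delta)^s$ on powers is given by
\[
(-\Delta)^s|x|^{\nu-m}=\Theta(\nu)|x|^{\nu-n},\qquad
\Theta(\nu):=4^s\,\frac{\Gamma(\frac{n+\nu}{2})\,\Gamma(\frac{n-\nu}{2})}{\Gamma(\frac{m+\nu}{2})\,\Gamma(\frac{m-\nu}{2})},\qquad |\re\nu|<n,\quad x\neq0,
\]
and $\Lambda_{N,s}:=\Theta(0)$ is the sharp constant in the Hardy inequality (see \cite{He})
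\[
\Lambda_{N,s}\int_{\R^N}\frac{u^2}{|x|^{2s}}\dd x\leq\norm{u}^2 .
\]
For $0\le\lambda<\Lambda_{N,s}$ there is exactly one $\nu_\lambda\in(0,m]$ with $\Theta(\nu_\lambda)=\lambda$, and we set $\gamma_\lambda:=\nu_\lambda-m$. In particular $\gamma_0=0$. This is the exponent denoted by the same symbol in \cite{MOV}.

\subsection{Main results}
We study the problem
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
(-\Delta)^su-\frac{\lambda}{|x|^{2s}}u&=f(|x|,u)&&\text{in }B_1,\\
u&=0&&\text{in }\R^N\setminus B_1 .
\end{aligned}\right.
\end{equation}
A \emph{radial solution} is a weak solution belonging to $\Hr$, and its \emph{nodes} are the zeros of its profile in $(0,1)$. We put $F(r,z):=\int_0^zf(r,z')\dd z'$.

For $f=|z|^{p-2}z$ with $2<p<2^*_s$, Mainini, Ognibene and Volzone \cite[Proposition 2.1]{MOV} obtained infinitely many radial solutions by Lusternik--Schnirelman theory. That method needs an odd nonlinearity and does not count nodes. Our first result shows that every number of nodes occurs, whether or not $f$ is odd.

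\begin{theorem}\label{thm:existence}
Let $0\le\lambda<\Lambda_{N,s}$ and $2<p<2^*_s$. Let $f=f(z)\in C^1(\R)$ satisfy, for some $a_+,a_-,C>0$ and all $z\in\R$,
\begin{equation}\label{eq:F}\tag{F}
\begin{gathered}
f(0)=f'(0)=0,\qquad |f'(z)|\le C(1+|z|^{p-2}),\qquad \lim_{z\to\pm\infty}\frac{f(z)}{|z|^{p-2}z}=a_\pm,\\
0\le F(z)\le zf(z)\le 2^*_sF(z).
\end{gathered}
\end{equation}
Then for every integer $k\geq0$ problem \eqref{eq:main} has two radial solutions $u_k^+$ and $u_k^-$ with exactly $k$ nodes, all of them simple, such that $\pm u_k^\pm>0$ near the origin. Moreover, the set of all radial solutions with exactly $k$ nodes is compact in $\Hr$.
\end{theorem}

Condition \eqref{eq:F} holds for $f(z)=|z|^{p-2}z$ and, more generally, for $f(z)=a_+z_+^{p-1}-a_-z_-^{p-1}$.

The main step is a statement about all radial solutions, valid for a larger class of nonlinearities. We ask that $f\in C^1([0,1]\times\R)$ satisfy, for some $2<p<2^*_s$ and $C_f>0$, the growth condition
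\begin{equation}\label{eq:G}\tag{G}
f(r,0)=0,\qquad|\partial_zf|\le C_f(1+|z|^{p-2}),\qquad |\partial_rf|\le C_f(|z|+|z|^{p-1}),
\end{equation}
and the structural condition
\begin{equation}\label{eq:H}\tag{H}
0\le F\le zf,\qquad (N-2s)zf-2NF\le r\,\partial_rF\le0 .
\end{equation}
Both follow from \eqref{eq:F}. By Proposition \ref{prop:reg} below, under \eqref{eq:G} a radial solution is of class $C^1$ in $(0,1)$, and the limits
\[
\kappa(u):=\lim_{r\to0^+}r^{-\gamma_\lambda}u(r),\qquad b(u):=\lim_{r\to1^-}\frac{u(r)}{(1-r)^s}
\]
exist and are finite.

\begin{theorem}\label{thm:zeros}
Let $0\le\lambda<\Lambda_{N,s}$, let $f$ satisfy \eqref{eq:G} and \eqref{eq:H}, and let $u$ be a radial solution of \eqref{eq:main}. Then each of the following conditions implies $u\equiv0$:
\begin{enumerate}[\rm(a)]
\item $u(r_0)=u'(r_0)=0$ for some $r_0\in(0,1)$;
\item $\kappa(u)=0$;
\item $b(u)=0$.
\end{enumerate}
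In particular, a nontrivial radial solution has finitely many nodes, and all of them are simple.
\end{theorem}

When $s=1$, solutions with a prescribed number of nodes are a classical subject, see Nehari \cite{Ne}, Rabinowitz \cite{Ra}, Struwe \cite{St}, Castro and Kurepa \cite{CK}, and Bartsch and Willem \cite{BW}. The proofs glue together solutions on adjacent intervals, or use uniqueness in the Cauchy problem to keep track of zeros. Neither tool is available when $s<1$. Indeed, \cite{MOV} constructs nontrivial radial solutions of linear fractional equations in $B_1$ with $\kappa(u)=0$.

In the fractional case, Frank, Lenzmann and Silvestre \cite{FLS} (see also \cite{FL}) studied linear equations in $\R^N$ with a monotone radial potential. They showed that a decaying radial solution is determined by its value at the origin, and that the second radial eigenfunction changes sign once. Fall and Weth \cite{FW} treated the second radial eigenfunction in a ball. These works are directed at the uniqueness of positive solutions, for which we also refer to the recent papers \cite{GWZ,JZZ}. For sign-changing solutions the potential $|u|^{p-2}$ is not monotone, and much less is known. Radial sign-changing solutions in $\R^N$ were found in \cite{WZ}. The work closest to ours is that of Cora and Iacopetti \cite{CI} on the fractional Brezis--Nirenberg problem. They proved that least energy radial sign-changing solutions do not vanish at the origin and change sign at most twice, and exactly once if $s$ is close to $1$. We are not aware of an earlier result which gives, for a fixed $s<1$, solutions of a superlinear problem in a ball with an arbitrary prescribed number of nodes.

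The essential novelty in Theorem \ref{thm:zeros} is part (a). Part (b) adapts the monotonicity formula of Cabr\'e and Sire \cite{CSi} and of \cite{FLS}, which originates in \cite{CSM}. For pure powers and $\lambda=0$, part (c) also follows from the Pohozaev identity of Ros-Oton and Serra \cite{RS2}. Our results do not cover $s<1/2$ or $\lambda<0$ (see Remark \ref{rem:range}), and we do not prove that $u_k^\pm$ are unique.

We now outline the proofs. Section \ref{sec:behavior} contains the local analysis at $r=0$ and $r=1$. In Section \ref{sec:zeros} we prove Theorem \ref{thm:zeros}. If $r_0$ is a double zero, we look at the integral
\begin{equation}\label{eq:key}
\int_0^1\frac{\mathrm d}{\mathrm dr}\left(\frac{u}{1+(r_0/r)^{N-2s}}\right)\frac{(-\Delta)^su}{1-(r_0/r)^{N+2s}}\dd r ,
\end{equation}
whose weight has a pole at $r_0$. The equation shows that \eqref{eq:key} is nonnegative. On the other hand, the two denominators come from explicit solutions of the Caffarelli--Silvestre extension problem, and an exact identity shows that \eqref{eq:key} is negative unless $u\equiv0$. As a consequence, the number of nodes is preserved under deformations of the equation. We compute this number for the linear problem in Section \ref{sec:linear}, bound the solutions with at most $k$ nodes in Section \ref{sec:bounds}, and conclude by degree theory in Section \ref{sec:existence}.

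\section{Behavior of radial solutions near the origin and near the boundary}\label{sec:behavior}

\subsection{Known facts}
For a radial $u\in\Ds$ let $v(t):=e^{mt}u(e^t)$ and $\hat v(\nu):=\int_\R e^{-\nu t}v\dd t$. Then (see \cite{He,Ya})
\begin{equation}\label{eq:mellin}
\norm{u}^2=\frac{|\mathbb S^{N-1}|}{2\pi}\int_\R\Theta(i\tau)|\hat v(i\tau)|^2\dd\tau .
\end{equation}
By Stirling's formula $|\Theta(\nu)|\sim|\nu|^{2s}$ as $|\im\nu|\to\infty$, uniformly for $|\re\nu|<n$. Hence $\norm u$ is equivalent to the norm of $v$ in $H^s(\R)$, and it controls $\norm v_q$ for all $q\in[2,\infty)$.

We shall use the following estimates, see \cite{RS1} and \cite[Chapter 2]{FR}. Let $D$ and $D'$ be the balls of radii $1$ and $1/2$ centered at a point $x_0$. Let $(-\Delta)^su=g$ in $D\cap\Omega$ in the sense of distributions, and suppose that
\[
K:=\norm u_{L^\infty(D)}+\int_{\R^N}\frac{|u(x)|}{1+|x-x_0|^{N+2s}}\dd x<\infty .
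\]
\begin{itemize}
\item[(R1)] If $\Omega=\R^N$, then, since $2s\ge1$, for every $\alpha\in(0,1)$ we have
\[
\norm u_{C^\alpha(D')}\le C(K+\norm g_{L^\infty(D)}),\qquad \norm u_{C^{1,\alpha}(D')}\le C(K+\norm g_{C^\alpha(D)}).
\]
Together these give $C^{1,\alpha}$ bounds when $g$ is a Lipschitz function of $(x,u)$. They also hold for $N=1$.
\item[(R2)] If $\Omega$ is a ball of radius at least $1$, $u\in H^s(D)$ and $u=0$ in $D\setminus\Omega$, then for some $\alpha>0$
\[
\norm u_{C^s(D')}+\norm{u/\mathrm{dist}(\cdot,\partial\Omega)^s}_{C^\alpha(D'\cap\Omega)}\le C(K+\norm g_{L^\infty(D\cap\Omega)}).
\]
\end{itemize}

The extension of $u$ is $U(\cdot,y):=P_y*u$, where $P_y(x)$ is the multiple of $y^{2s}(|x|^2+y^2)^{-n}$ with integral one. It solves $\dive(y^{1-2s}\nabla U)=0$ for $y>0$, see \cite{CS}. Moreover:
\begin{itemize}
\item[(R3)] If $u\in C^{1,s}(D)$, then on $\overline{D'}\times[0,1]$ the function $\nabla_xU$ is of class $C^s$ and $y^{1-2s}U_y$ is continuous, with norms at most $C(K+\norm u_{C^{1,s}(D)})$. For $y=0$ we have $y^{1-2s}U_y=-d_s(-\Delta)^su$, where $d_s>0$ depends only on $s$.
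\end{itemize}
Indeed, for $\nabla_xU$ one splits $u$ with a cut-off and differentiates the part supported in $D$. For $U_y$ one writes $U-u$ in terms of second differences of $u$, and uses $1+s>2s$ and $|y^{1-2s}\partial_yP_y(x)|\le C|x|^{-N-2s}$.

\subsection{Estimates for the profile}
The asymptotics of a single solution at the origin were determined by Fall and Felli \cite{FF}. We need a version which is uniform in the solution and in $\lambda$, and we prove it directly.

\begin{lemma}\label{lem:theta}
Let $0\le\lambda<\Lambda_{N,s}$. The only zeros of $\Theta-\lambda$ in the strip $|\re\nu|<n$ are $\pm\nu_\lambda$, and they are simple.
\end{lemma}
\begin{proof}
The product formula for $\Gamma$ gives
\[
\Theta(\nu)=\Lambda_{N,s}\prod_{j\ge0}\frac{1-\nu^2/(m+2j)^2}{1-\nu^2/(n+2j)^2}.
\]
If $\im\nu^2>0$, the argument of the $j$-th factor is minus the angle under which the interval $[(m+2j)^2,(n+2j)^2]$ is seen from $\nu^2$. These intervals are disjoint, so the angles add up to less than $\pi$ and $\Theta(\nu)\notin\R$. The same holds if $\im\nu^2<0$. As a function of $\nu^2\in(-\infty,m^2]$, the product is nonnegative and has negative derivative. For $\nu^2\in(m^2,n^2)$ it is negative.
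\end{proof}

\begin{proposition}\label{prop:reg}
Let $0\le\lambda\le\lambda_0<\Lambda_{N,s}$, let $f$ satisfy \eqref{eq:G}, and let $u$ be a radial solution of \eqref{eq:main} with $\norm u\le K_0$. Then the following hold.
\begin{enumerate}[\rm(i)]
\item $u\in C^{1,s}_\loc((0,1))$ and $u/(1-r)^s\in C^\alpha([\frac12,1])$ for some $\alpha>0$.
\item The limit $\kappa(u)$ exists, and $|r^{-\gamma_\lambda}u(r)-\kappa(u)|\le Cr^\eps$ for some $\eps>0$.
\item If $\kappa(u)=0$, then $u(r)=O(r^{c-m})$ as $r\to0$, for every $c<n$.
\end{enumerate}
The exponents and the bounds in {\rm(i)} and {\rm(ii)} can be chosen uniformly for given $N,s,p,C_f,\lambda_0,K_0$.
\end{proposition}
\begin{proof}
By \eqref{eq:G} and the comparison principle,
\[
|u(x)|\le C\int_{\R^N}|x-y|^{2s-N}\left(|y|^{-2s}|u(y)|+|u(y)|^{2^*_s-1}\right)\dd y .
\]
For $1/2<|x|<2$ the right-hand side is bounded in terms of $\norm u$. Indeed, on $\{1/4<|y|<4\}$ the function $u$ is bounded in every $L^q$, $q<\infty$, by \eqref{eq:mellin}. Elsewhere the kernel is at most $C(1+|y|)^{2s-N}$, and we use the H\"older, Hardy and Sobolev inequalities. The displayed inequality and $\norm u$ are invariant under $u\mapsto R^mu(R\,\cdot)$. Therefore $|u|\le Cr^{-m}$, and
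\[
|f(r,u)|\le Cr^{\eps_0-2s}|u|,\qquad\eps_0:=2s-m(p-2)>0 .
\]
Now (i) follows from (R1) and (R2).

Let $\eta\in C_c^\infty(B_{1/2})$ be radial and equal to $1$ on $B_{1/4}$. Set
\[
\tilde v(t):=e^{mt}(\eta u)(e^t),\qquad g(t):=e^{nt}\left[(-\Delta)^s(\eta u)-\lambda r^{-2s}\eta u\right](e^t).
\]
The function in square brackets equals $f(r,u)+O(1)$ for $r<1/8$, and it is $O(r^{-N-2s})$ for $r\geq1/8$. Hence $|g|\le C(e^{\eps_0t}|\tilde v|+e^{-n|t|})$. By \eqref{eq:mellin},
\[
\tilde v(t)=\frac1{2\pi i}\int_{\re\nu=0}\frac{e^{\nu t}\,\hat g(\nu)}{\Theta(\nu)-\lambda}\dd\nu .
\]
Suppose that $|\tilde v|\le Ce^{ct}$ for some $c\ge0$, as we know for $c=0$. Let $0<c'<\min\{c+\eps_0,n\}$, $c'\neq\nu_\lambda$. Then $\hat g$ is holomorphic and bounded for $0\le\re\nu\le c'$, and square integrable on vertical lines. Since $1/(\Theta-\lambda)$ decays like $|\nu|^{-2s}$, we may move the contour to $\re\nu=c'$. By Lemma \ref{lem:theta} and the Cauchy--Schwarz inequality,
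\[
\tilde v=O(e^{c't})\quad\text{if }c'<\nu_\lambda,\qquad\qquad \tilde v=\kappa e^{\nu_\lambda t}+O(e^{c't})\quad\text{if }c'>\nu_\lambda,
\]
where $\kappa$ comes from the residue at $\nu_\lambda$. Finitely many such steps give (ii). The same contours serve for all nearby values of $\lambda$, so the constants are uniform on $[0,\lambda_0]$. If $\kappa=0$, the iteration can be continued up to any $c<n$, which gives (iii).
\end{proof}

\subsection{Estimates for the extension}
We use polar coordinates $(|x|,y)=e^t(\cos\theta,\sin\theta)$, with $(t,\theta)$ in the strip $S:=\R\times(0,\pi/2)$. For a radial solution $u$ we set
\[
V(t,\theta):=e^{mt}U(e^t\cos\theta,e^t\sin\theta),\qquad v(t):=e^{mt}u(e^t),\qquad h(t):=e^{nt}\big((-\Delta)^su\big)(e^t),
\]
and we let $\omega(\theta):=\sin^{1-2s}\theta\cos^{N-1}\theta$. The function $V$ is smooth for $0<\theta\le\pi/2$. By Proposition \ref{prop:reg} and (R3), $V$, $\nabla V$ and $\omega V_\theta$ are continuous in $\overline S$ away from the point $(0,0)$, which corresponds to $\partial B_1$. The extension problem becomes
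\begin{equation}\label{eq:V}
\left\{\begin{aligned}
&\dive(\omega\nabla V)=m^2\omega V&&\text{in }S,\\
&V_\theta=0&&\text{for }\theta=\pi/2,\\
&V=v,\quad\omega V_\theta=-d_sh&&\text{for }\theta=0,\ t\ne0 .
\end{aligned}\right.
\end{equation}
Let $V_0(t,\theta)$ be the extension of $t\mapsto(-t)_+^s$ to the half-plane $\{\theta>0\}$.

\begin{lemma}\label{lem:V}
Under the assumptions of Proposition \ref{prop:reg}, the following hold.
\begin{enumerate}[\rm(i)]
\item For $t\geq1$ we have $|V|+|\nabla V|\le Ce^{-nt}$.
\item For $t\le-1$ we have $|V|+|\nabla V|\le Ce^{ct}$ with $c=\nu_\lambda$. If $\kappa(u)=0$, this is true for every $c\in(0,n)$.
\item At small distance $\rho$ from $(0,0)$ we have $|V|+\rho|\nabla V|\le C\rho^s$. Moreover, for $\theta>0$,
\[
\rho^{1-s}(\nabla V)(\rho t,\rho\theta)\to b(u)\nabla V_0(t,\theta)\quad\text{as }\rho\to0 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
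Part (i) is read off from the formula for $U$, because $u$ is integrable and supported in $\overline{B_1}$.

For (ii), consider $R^{m-c}u(Rx)$ with $R\le1/e$. These functions are bounded by $C|x|^{c-m}$, where $-N<c-m<2s$. By \eqref{eq:G}, in $\{1/2<|x|<2\}$ they solve equations with uniformly Lipschitz nonlinearities. By (R1) and (R3), their extensions and the gradients of these are uniformly bounded on the unit half-sphere.

For (iii), let $u_\rho(x):=\rho^{-s}u(e_1+\rho x)$. We have $|u|\le C(1-r)_+^sr^{-m}$. Thus $u_\rho\to b(u)(-x_1)_+^s$ locally uniformly and in $L^1((1+|x|)^{-N-2s}\mathrm dx)$, so the extensions converge with their derivatives for $y>0$. By (R1), $u_\rho$ is locally bounded in $C^{1,s}$ away from $\{x_1=0\}$, and (R3) bounds the gradients down to $y=0$. It remains to note that the differential of $(t,\theta)\mapsto(|x|,y)$ at $(0,0)$ is the identity.
\end{proof}

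\section{Absence of degenerate zeros}\label{sec:zeros}

\subsection{The multipliers}
For $t<0$ the equation reads
\begin{equation}\label{eq:h}
h=H_z(t,v),\qquad H(t,z):=\frac\lambda2z^2+e^{Nt}F(e^t,e^{-mt}z).
\end{equation}
If $z=e^{mt}u$ and $r=e^t$, then
\[
H_t=e^{Nt}(NF+r\partial_rF-muf),\qquad NH-mzH_z=s\lambda z^2+e^{Nt}(NF-muf).
\]
Since $\lambda\geq0$, condition \eqref{eq:H} therefore implies
\begin{equation}\label{eq:Hcyl}
0\le H\le zH_z,\qquad|H_t|\le NH-mzH_z .
\end{equation}
To each case of Theorem \ref{thm:zeros} we attach two functions of $t$:
\begin{equation}\label{eq:pairs}
\begin{aligned}
&\text{(a)}&\quad\phi&=\cosh m(t-t_0),&\quad\chi&=\sinh n(t-t_0),\qquad t_0:=\log r_0<0;\\
&\text{(b)}&\phi&=e^{-mt},&\chi&=-e^{-nt}\quad\text{(boundary pair)};\\
&\text{(c)}&\phi&=e^{mt},&\chi&=e^{nt}\quad\text{(origin pair)}.
\end{aligned}
\end{equation}
We call these the \emph{interior}, \emph{boundary} and \emph{origin} pair. They will be used to exclude, respectively, a double zero, $b(u)=0$ and $\kappa(u)=0$. For all three,
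\begin{equation}\label{eq:props}
\phi''=m^2\phi,\qquad\chi''=n^2\chi,\qquad|\phi'|\le m\phi,\qquad\chi'\ge n|\chi|,\qquad\phi'\chi\ge0 .
\end{equation}
We put $X:=1/(\phi\chi)$ and $\zeta:=\chi/\phi$. Then $\zeta'>0$ and $\zeta'\geq2s|\zeta|$.

\begin{lemma}\label{lem:nonlinear}
Under the assumptions of Theorem \ref{thm:zeros}, at every $t<0$ with $\chi(t)\ne0$ we have
\[
\frac h\chi\left(\frac v\phi\right)'\geq\frac{\mathrm d}{\mathrm dt}\big(XH(t,v)\big).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:h}, \eqref{eq:Hcyl} and \eqref{eq:props}, the difference of the two sides is
\[
X\left[\frac{\chi'}\chi H-\frac{\phi'}\phi(vH_z-H)-H_t\right]\geq|X|\big[nH-m(vH_z-H)-|H_t|\big].
\]
Since $n+m=N$, this is nonnegative by \eqref{eq:Hcyl}.
\end{proof}

\subsection{\texorpdfstring{The case $s=1$}{The case s=1}}
As a motivation, suppose for a moment that $s=1$ and $N\geq3$, so that $h=-v''+m^2v$. With $W:=v/\phi$ we find
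\[
\frac h\chi W'=-\frac{\mathrm d}{\mathrm dt}\left(\frac{(\phi^2W')^2}{2\phi^3\chi}\right)+\frac12\left(\frac1{\phi^3\chi}\right)'(\phi^2W')^2 .
\]
The last term is nonpositive. If $v$ has a double zero at $t_0$, the pole of $1/\chi$ gives no contribution to the integral of the first term, and we get an inequality opposite to that of Lemma \ref{lem:nonlinear}. We now carry this computation over to the strip $S$.

\subsection{\texorpdfstring{The case $1/2\le s<1$}{The case 1/2<=s<1}}
We need an identity for two solutions of the same equation in the plane.

\begin{lemma}\label{lem:identity}
Let $\sigma>0$ be smooth in an open subset of the $(t,\theta)$-plane. Let $W$ and $\xi$ be smooth, with $\dive(\sigma\nabla W)=\dive(\sigma\nabla\xi)=0$ and $\nabla\xi\ne0$. Set
\[
Z:=\frac{(\xi_\theta,-\xi_t)}{|\nabla\xi|^2},\qquad T:=(Z\cdot\nabla W)\nabla W-\frac12|\nabla W|^2Z,\qquad J:=\frac{\sigma_t\xi_\theta-\sigma_\theta\xi_t}\sigma .
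\]
Then $|T|=\frac12|Z||\nabla W|^2$ and $\dive T=-J\,(Z\cdot\nabla W)^2$.
\end{lemma}
\begin{proof}
We identify vectors with complex numbers and write $P:=W_t+iW_\theta$, $\Xi:=\xi_t+i\xi_\theta$. Then $\overline Z=i/\Xi$ and $T=\frac12\overline ZP^2=\frac i2P^2/\Xi$. Let $P/\Xi=\alpha+i\beta$ with $\alpha,\beta$ real, so that $\beta=-Z\cdot\nabla W$. The operator $\partial_t-i\partial_\theta$ maps $P$ to $\Delta W$ and $\Xi$ to $\Delta\xi$. Hence
\[
\dive T=\re\big[(\partial_t-i\partial_\theta)T\big]=\re\left[i(\alpha+i\beta)\Delta W-\frac i2(\alpha+i\beta)^2\Delta\xi\right]=-\beta(\Delta W-\alpha\Delta\xi).
\]
The two equations give
\[
\Delta W-\alpha\Delta\xi=-\nabla\log\sigma\cdot(\nabla W-\alpha\nabla\xi)=-\beta\,\nabla\log\sigma\cdot(-\xi_\theta,\xi_t)=\beta J.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Assume that $u\not\equiv0$. We may always use the boundary pair in \eqref{eq:pairs}. We use the interior pair only if $u(r_0)=u'(r_0)=0$, and the origin pair only if $\kappa(u)=0$. We claim that in each of these situations
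\begin{equation}\label{eq:claim}
c_s\,X(0)\,b(u)^2<0,
\end{equation}
where $c_s\in\R$ depends only on $s$. This proves the theorem. Indeed, $X(0)<0$ for the boundary pair, so $b(u)\neq0$ and $c_s>0$. For the other two pairs $X(0)>0$, and \eqref{eq:claim} is then impossible.

\smallskip
\emph{Step 1: the vector field.} Let
\[
W:=\frac V\phi,\qquad\sigma:=\phi^2\omega,\qquad\xi:=\zeta(t)\sin^{2s}\theta .
\]
We have $(\omega(\sin^{2s}\theta)')'=-2sN\omega\sin^{2s}\theta$ and $n^2-m^2=2sN$. So both $\phi$ and $\chi\sin^{2s}\theta$ solve the first equation in \eqref{eq:V}, and therefore $\dive(\sigma\nabla W)=\dive(\sigma\nabla\xi)=0$. Moreover $\xi_t>0$ in $S$. Thus Lemma \ref{lem:identity} applies, with
\[
Z=\sin^{1-2s}\theta\;\hat Z,\qquad\hat Z:=\frac{(2s\zeta\cos\theta,\,-\zeta'\sin\theta)}{4s^2\zeta^2\cos^2\theta+\zeta'^2\sin^2\theta},
\]
and
\begin{equation}\label{eq:J}
J=\sin^{2s-1}\theta\left[4s\frac{\phi'\chi}{\phi^2}\cos\theta+\zeta'\left((2s-1)\cos\theta+(N-1)\frac{\sin^2\theta}{\cos\theta}\right)\right].
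\end{equation}
By \eqref{eq:props} and $s\geq1/2$, we have $J>0$ in $S$. The field $\hat Z$ is smooth on $\overline S$, except at $(t_0,0)$ for the interior pair. Also, $|\hat Z|\le1/(2s|\zeta|)$, whence
\begin{equation}\label{eq:Tbound}
|T|\le C\sin^{1-2s}\theta\,|X|\,(V^2+|\nabla V|^2).
\end{equation}
We apply the divergence theorem to $T$ on $S\cap\{|t|<L\}$, after removing the half-disc of radius $\rho$ centered at $(0,0)$ and, for the interior pair, the one centered at $(t_0,0)$. This is legitimate because $\theta^{1-2s}$ is integrable and, as we see next, the normal component of $T$ is continuous up to $\theta=0$. We compute the outgoing fluxes as $L\to\infty$ and $\rho\to0$.

\smallskip
\emph{Step 2: the horizontal sides.} The second component of $T$ is
\[
T^\theta=Z^tW_tW_\theta+\tfrac12Z^\theta(W_\theta^2-W_t^2).
\]
For $\theta=\pi/2$ it equals $W_t^2/(2\zeta')$. As $\theta\to0$ we have $Z^\theta=O(\theta^{2-2s})\to0$, so by \eqref{eq:V}
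\[
-T^\theta\to\frac{d_s}{2s}\,\frac h\chi\left(\frac v\phi\right)' .
\]
This vanishes for $t>0$. For $t<0$ we use Lemma \ref{lem:nonlinear} and the bound $H(t,v)\le Cv^2$. The product $XH(t,v)$ tends to zero as $t\to0$ and, for the interior pair, as $t\to t_0$. It also tends to zero as $t\to-\infty$, by Lemma \ref{lem:V}(ii). Indeed, there $X$ is bounded for the first two pairs, while for the origin pair $X=e^{-Nt}$ and we can take $N/2<c<n$. Hence the flux through $\{\theta=0\}$ is bounded from below by $o(1)$.

\smallskip
\emph{Step 3: the vertical sides.} The flux through $\{t=-L\}$ tends to zero, by \eqref{eq:Tbound} and the decay just used. For $t=L$ we have $|X|\le Ce^{NL}$ and $N<2n$, so this flux tends to zero by Lemma \ref{lem:V}(i).

\smallskip
\emph{Step 4: the pole.} For the interior pair, the equation gives $(-\Delta)^su(r_0)=0$. By (R3), at distance $\rho$ from $(t_0,0)$ we have $\nabla_xU=O(\rho^s)$, $U_y=o(\rho^{2s-1})$ and $U=O(\rho)$. Since $2s\ge1$, it follows that $|\nabla W|^2=o(\rho^{2s-1})$. As $|\hat Z|\le C/\rho$, the flux through the half-circle is $\rho^{-1}o(\rho^{2s-1})\rho^{2-2s}=o(1)$.

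\smallskip
\emph{Step 5: the point $(0,0)$.} Here $\hat Z=(1/(2s\zeta(0)),0)$. By Lemma \ref{lem:V}(iii) and dominated convergence, the flux through the half-circle tends to $\frac{d_s}{2s}c_sX(0)b(u)^2$, where
\begin{equation}\label{eq:cs}
c_s:=-\frac1{d_s}\int_{\{t^2+\theta^2=1,\ \theta>0\}}\theta^{1-2s}\left(\partial_tV_0\nabla V_0-\tfrac12|\nabla V_0|^2(1,0)\right)\cdot(t,\theta)\dd\mathcal H^1 .
\end{equation}

\smallskip
\emph{Step 6: conclusion.} Adding the fluxes, we obtain
\[
\int_SJ\,(Z\cdot\nabla W)^2\dd t\dd\theta+\int_\R\frac{W_t(t,\pi/2)^2}{2\zeta'}\dd t\le-\frac{d_s}{2s}c_sX(0)b(u)^2 .
\]
Suppose that the left-hand side vanishes. Then $W(\cdot,\pi/2)$ is constant, and the constant is zero by Lemma \ref{lem:V}(i). Moreover, $W$ is constant along the level curves of $\xi$. The range of $\zeta$ is $\R$, $(-\infty,0)$ or $(0,\infty)$, so each level curve $\zeta(t)=c/\sin^{2s}\theta$ reaches $\{\theta=\pi/2\}$. Hence $W\equiv0$, a contradiction. This proves \eqref{eq:claim}.
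\end{proof}

\subsection{Remarks and consequences}
The same flux computation gives the Pohozaev identity of \cite{RS2} in the presence of the Hardy potential.

\begin{lemma}\label{lem:poho}
Under the assumptions of Proposition \ref{prop:reg}, with $c_s$ as in \eqref{eq:cs},
\[
c_s\,b(u)^2=\int_0^1\big(NF(r,u)+r\partial_rF(r,u)-m\,uf(r,u)\big)r^{N-1}\dd r .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:V}, the field $\omega\left(\frac12(V_t^2-V_\theta^2-m^2V^2),V_tV_\theta\right)$ is divergence free and has no flux through $\{\theta=\pi/2\}$. By Lemma \ref{lem:V}, its fluxes through $\{t=\pm L\}$ tend to zero, and its flux at $(0,0)$ tends to $d_sc_sb(u)^2$. The flux through $\{\theta=0\}$ tends to $d_s\int_{-\infty}^0v'h\dd t=-d_s\int_{-\infty}^0H_t(t,v)\dd t$.
\end{proof}

Theorem \ref{thm:zeros} will be used through the following stability property.

\begin{corollary}\label{cor:stable}
Let $u$ be a nontrivial radial solution as in Theorem \ref{thm:zeros}. Let $u_j$ be radial solutions of \eqref{eq:main} with data $(\lambda_j,f_j)$, where $0\le\lambda_j\to\lambda$ and the $f_j$ satisfy \eqref{eq:G} with the same constants. Suppose that $\norm{u_j}$ is bounded and $u_j\to u$ in $L^2$. Then, for large $j$, the function $u_j$ has the same number of nodes as $u$, and $\kappa(u_j)$ has the sign of $\kappa(u)$.
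\end{corollary}
\begin{proof}
By Proposition \ref{prop:reg}, $u_j\to u$ in $C^1_\loc((0,1))$. Moreover, $r^{-\gamma_{\lambda_j}}u_j\to r^{-\gamma_\lambda}u$ uniformly on $(0,1/2]$ and $u_j/(1-r)^s\to u/(1-r)^s$ uniformly on $[1/2,1)$. The conclusion follows because $\kappa(u)\neq0$, $b(u)\ne0$ and the nodes of $u$ are simple.
\end{proof}

\begin{remark}\label{rem:range}
If $s<1/2$, the function $J$ in \eqref{eq:J} is negative near $(t_0,0)$, and the proof of Theorem \ref{thm:zeros}(a) breaks down. If $\lambda<0$, then \eqref{eq:Hcyl} can fail. We do not know whether the theorems remain true in these ranges.
\end{remark}

\begin{remark}
The examples of \cite{MOV} start from two radial solutions of \eqref{eq:main} with $f=|z|^{p-2}z$. The argument there splits according to whether or not one of the two has $\kappa=0$. By Theorem \ref{thm:zeros}, the first alternative never occurs in our range of $s$ and $\lambda$.
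\end{remark}

\section{Nodes of radial eigenfunctions}\label{sec:linear}

Let $0<\mu_0\le\mu_1\le\cdots$ be the eigenvalues of $(-\Delta)^s-\lambda|x|^{-2s}$ in $\Hr$, and let $\psi_k$ be corresponding eigenfunctions, orthonormal in $L^2$. To start the degree argument we need their number of nodes.

\begin{proposition}\label{prop:linear}
Let $0\le\lambda<\Lambda_{N,s}$. Then each $\mu_k$ is simple and $\psi_k$ has exactly $k$ nodes.
\end{proposition}
\begin{proof}
Let $q(r):=(1+r^2)^{-2s}$. For $R\ge0$, consider the eigenvalue problem given by \eqref{eq:main} with $f(r,z)=\mu\,q(Rr)z$. The case of interest is $R=0$. Since $-4sq\le rq'\le0$, conditions \eqref{eq:G} and \eqref{eq:H} hold. By Theorem \ref{thm:zeros} the linear functional $\kappa$ is injective on each radial eigenspace, so all radial eigenvalues are simple. Hence the eigenpair of index $k$ depends continuously on $(\lambda,R)$, up to sign. By Corollary \ref{cor:stable}, its number of nodes does not depend on $(\lambda,R)$. We compute it for $\lambda=0$ and large $R$.

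After scaling, we deal with the radial eigenpair $(\mu^R,\psi^R)$ of index $k$ of
\[
(-\Delta)^s\psi=\mu q\psi\quad\text{in }B_R,\qquad\psi=0\quad\text{in }\R^N\setminus B_R,\qquad\norm\psi=1 .
\]
For $R=\infty$ this problem is diagonalized by stereographic projection and spherical harmonics, see \cite{Be}. Its radial eigenvalues are simple, and the eigenpair of index $k$ is
\[
\mu=4^s\frac{\Gamma(k+n)}{\Gamma(k+m)},\qquad\psi(r)=c\,(1+r^2)^{-m}\,C_k^{(N-1)/2}\!\left(\frac{1-r^2}{1+r^2}\right),
\]
where $C_k^{(N-1)/2}$ is the Gegenbauer polynomial. Thus $\psi$ has exactly $k$ zeros in $[0,\infty)$, all positive and simple, and $r^{2m}\psi(r)$ has a nonzero limit at infinity. Since $\psi$ is the Riesz potential of $\mu q\psi=O(r^{-N-2s})$, this limit is a multiple of $\int_{\R^N}q\psi$, which is therefore not zero.

As $q\in L^{N/2s}(\R^N)$, the embedding of $\Ds$ in $L^2(q\dd x)$ is compact. By the min-max principle, $\mu^R\to\mu$ and, up to sign, $\psi^R\to\psi$ in $\Ds$ as $R\to\infty$. By the usual bootstrap and (R1), the convergence also holds in $C^1_\loc(\R^N)$. It remains to show that $\psi^R(x_R)\neq0$ for large $R$, whenever $x_R\in B_R$ and $|x_R|\to\infty$.

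The Green function of $B_R$ is (see \cite{BGR})
\[
G_R(x,y)=c\,|x-y|^{-2m}\int_0^{\varrho}\frac{\tau^{s-1}}{(1+\tau)^{N/2}}\dd\tau,\qquad\varrho:=\frac{(R^2-|x|^2)(R^2-|y|^2)}{R^2|x-y|^2}.
\]
The integral is an increasing concave function of $\varrho$ which vanishes at $0$. It follows that $G_R(x_R,y)/G_R(x_R,0)\to1$ locally uniformly in $y$. The 3G inequality of \cite{ChS}, whose constant is independent of $R$ by scaling, gives
\[
K_R(x,y):=\frac{G_R(x,y)\,G_R(y,0)}{G_R(x,0)}\le C\left(|x-y|^{-2m}+|y|^{-2m}\right).
\]
Hence $\int_{B_R\setminus B_M}K_R(x,y)q(y)\dd y\le C(1+M)^{-2s}$ for all $x\in B_R$ and $M\ge0$. The function $Q_R:=\psi^R/G_R(\cdot,0)$ is bounded for each $R$, by (R2), and it satisfies
\[
Q_R(x)=\mu^R\int_{B_R}K_R(x,y)q(y)Q_R(y)\dd y .
\]
Choosing $M$ large, we get $\sup_{B_R}|Q_R|\le C\sup_{B_M}|Q_R|\le C$ uniformly for large $R$. Then, for every $M\geq 1$,
\[
Q_R(x_R)=\mu^R\int_{B_M}\frac{G_R(x_R,y)}{G_R(x_R,0)}\,q\,\psi^R\dd y+O(M^{-2s}).
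\]
Letting $R\to\infty$ and then $M\to\infty$, we find $Q_R(x_R)\to\mu\int_{\R^N}q\psi\neq0$.
\end{proof}

\section{A priori bounds}\label{sec:bounds}

We combine a blow-up argument in the manner of \cite{GS} with the Pohozaev identity, as in \cite{FLN}. The blow-up limits are one-dimensional, so we begin with a Liouville theorem on the line.

\begin{lemma}\label{lem:liouville}
Let $I=\R$ or $I=(-\infty,0)$. Let $g\in C^1(\R)$ be nondecreasing, with $zg(z)\ge c|z|^p$ for $|z|\le K$, where $c,K>0$ and $p>2$. Let $w\in C^s(\R)$ satisfy $|w|\le K$ and
\[
(-\Delta)^sw=g(w)\quad\text{in }I,\qquad w=0\quad\text{in }\R\setminus I,
\]
in the sense of distributions. If $w$ changes sign finitely many times, then $w\equiv0$.
\end{lemma}
\begin{proof}
In this proof $\E$ denotes the one-dimensional form. By (R1), $w\in C^{1,\alpha}_\loc(I)$ for all $\alpha<1$. If $I\neq\R$, scaling also gives $|w'|\le C|x|^{s-1}$ near $0$. Together with $w\in C^s(\R)$, this shows that $w\in H^s_\loc(\R)$.

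We first prove that $g(w)\in L^1(\R)$. For large $L$, $g(w)$ has constant sign on each component of $\{|x|>L/2\}$. Let $0\le\varphi\in C_c^\infty((1/2,4))$ be equal to $1$ on $[1,2]$. Testing the equation with those of $\varphi(\pm x/L)$ which are supported in $I$, and using $2s\geq1$, we get
\begin{equation}\label{eq:dyadic}
\int_{L<|x|<2L}|g(w)|\dd x\le C\int_\R\frac{L\,|w|}{(L+|x|)^2}\dd x .
\end{equation}
The right-hand side is bounded. By H\"older's inequality and summation over dyadic intervals, $\int_{-L}^L|w|\le CL^{1-1/(p-1)}$ for $L\geq1$. Then the right-hand side of \eqref{eq:dyadic} is at most $CL^{-1/(p-1)}$, which is summable over dyadic $L$. Hence $g(w)$, $wg(w)$ and $G(w)$ are integrable, where $G(z):=\int_0^zg$.

Now let $\varphi\in C_c^\infty(\R)$ satisfy $0\le\varphi\le1$ and $\varphi=1$ near $0$, and put $\varphi_L:=\varphi(\cdot/L)$. Testing with $w\varphi_L^2$ gives
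\[
\E(w\varphi_L,w\varphi_L)\le\int_\R wg(w)\dd x+K^2L^{1-2s}\E(\varphi,\varphi),
\]
so $\E(w,w)<\infty$ by Fatou's lemma.

Finally, let $Y\in C_c^\infty(\R\setminus\{0\})$ and $w_\eps(x):=w(x+\eps Y(x))$. By the regularity of $w$, we have $(w_\eps-w)/\eps\to Yw'$ in $H^s(\R)$. We differentiate $\E(w_\eps,w_\eps)$ at $\eps=0$, once after a change of variables and once using the equation. This gives
\[
\frac{C_{1,s}}2\int_{\R^2}\frac{(w(x)-w(y))^2}{|x-y|^{1+2s}}\left[Y'(x)+Y'(y)-(1+2s)\frac{Y(x)-Y(y)}{x-y}\right]\dd x\dd y=2\int_\R Y'G(w)\dd x .
\]
We take $Y(x)=x(\varphi(x/L)-\varphi(Lx))$, whose derivative is bounded uniformly in $L$, and let $L\to\infty$. By dominated convergence, $(1-2s)\E(w,w)=2\int_\R G(w)$. Since $2s\geq1$, we conclude that $w\equiv0$.
\end{proof}

In the rest of the paper $f=f(z)$ satisfies \eqref{eq:F} and $\lambda\in[0,\Lambda_{N,s})$ is fixed. For $\mu\ge0$ and $\tau\in[0,1]$ we consider
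\begin{equation}\label{eq:homotopy}
(-\Delta)^su-\frac\lambda{|x|^{2s}}u=\mu u+\tau f(u)\quad\text{in }B_1,\qquad u\in\Hr .
\end{equation}
The right-hand side satisfies \eqref{eq:G} and \eqref{eq:H}.

\begin{proposition}\label{prop:bounds}
For every $k$ there is $C_k>0$, independent of $\mu$ and $\tau$, such that each solution of \eqref{eq:homotopy} with at most $k$ nodes satisfies
\[
\mu\norm u_2^2+\tau\norm u_p^p\le C_k\norm u_2^2 .
\]
\end{proposition}
\begin{proof}
Let
\[
M:=\max_{0<r<1}\ r^{N+2s}|u(r)|\left(r^{-2s}+\mu+\tau|u(r)|^{p-2}\right).
\]
The maximum is attained, because $|u|\le Cr^{-m}$ and $u(1)=0$. We claim that
\begin{equation}\label{eq:M}
M\le C_k\norm u_1 .
\end{equation}
Assume this for the moment. On $\{|x|\geq1/2\}$, both $u$ and the right-hand side of \eqref{eq:homotopy} are bounded by $CM$, so (R2) gives $|b(u)|\le C_k\norm u_2$. By \eqref{eq:F} and $p<2^*_s$, we have $NF(z)-mzf(z)\geq c|z|^p-Cz^2$ with $c>0$. Lemma \ref{lem:poho} then yields
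\[
s\mu\norm u_2^2+c\tau\norm u_p^p\le Cb(u)^2+C\norm u_2^2\le C_k\norm u_2^2,
\]
as required.

Suppose that \eqref{eq:M} fails along a sequence $(u_j,\mu_j,\tau_j)$ of solutions and parameters, so that $\norm{u_j}_1/M_j\to0$. Let $r_j$ be a maximum point, and define $A_j>0$ and $\ell_j\in(0,r_j]$ by
\[
A_j:=|u_j(r_j)|,\qquad\ell_j^{-2s}:=r_j^{-2s}+\mu_j+\tau_jA_j^{p-2}.
\]
Then $M_j=r_j^{N+2s}\ell_j^{-2s}A_j$. By maximality, $|u_j|\le2^{N+2s}A_j$ for $r\geq r_j/2$. Set
\[
w_j(x):=A_j^{-1}\left(u_j\mathbf 1_{\R^N\setminus B_{r_j/2}}\right)(r_je_1+\ell_jx).
\]
We have $|w_j|\le2^{N+2s}$ and $|w_j(0)|=1$, and $w_j$ vanishes outside the ball $\Omega_j:=(B_1-r_je_1)/\ell_j$. In $\Omega_j\cap B_{r_j/(4\ell_j)}$,
\begin{equation}\label{eq:wj}
(-\Delta)^sw_j=\ell_j^{2s}\left(\frac{\lambda w_j}{|r_je_1+\ell_jx|^{2s}}+\mu_jw_j+\tau_j\frac{f(A_jw_j)}{A_j}\right)+E_j .
\end{equation}
The error $E_j$ comes from the part of $u_j$ which was removed, and
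\[
|E_j|\le C\ell_j^{2s}A_j^{-1}r_j^{-N-2s}\norm{u_j}_1=C\norm{u_j}_1/M_j\to0 .
\]
The right-hand side of \eqref{eq:wj} is uniformly bounded. By (R2), the $w_j$ are uniformly bounded in $C^s(B_{r_j/(8\ell_j)})$. In particular $|w_j|\geq1/2$ on a fixed ball, and so
\[
\norm{u_j}_1\geq cA_j\ell_j^N=cM_j(\ell_j/r_j)^{N+2s}.
\]
It follows that $\ell_j/r_j\to0$.

Along a subsequence, $w_j\to w$ locally uniformly, with $w\in C^s(\R^N)$ bounded and $|w(0)|=1$. We may also assume that $\Omega_j$ tends to $\R^N$ or to a half-space $\{x_1<d\}$, and that
\[
\ell_j^{2s}\mu_j\to\bar\mu,\qquad\ell_j^{2s}\tau_jA_j^{p-2}\to\bar\tau,\qquad\bar\mu+\bar\tau=1 .
\]
Since $|r_je_1+\ell_jx|=r_j+\ell_j(x_1+o(1))$, the function $w$ depends only on $x_1$, and it changes sign at most $k$ times. If $\bar\tau>0$, then $A_j\to\infty$. If $\bar\tau=0$, the term containing $f$ in \eqref{eq:wj} tends to zero, because $|f(z)|\le C(|z|+|z|^{p-1})$. In either case $w$ solves the one-dimensional equation
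\[
(-\Delta)^sw=\bar\mu w+\bar\tau\left(a_+w_+^{p-1}-a_-w_-^{p-1}\right)
\]
in $\R$ or in $(-\infty,d)$, and vanishes elsewhere. This contradicts Lemma \ref{lem:liouville}.
\end{proof}

\section{Existence}\label{sec:existence}

As in \cite{Ra}, the number of nodes splits the solution set into pieces which can be followed separately along a homotopy.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Let $\mathcal G$ be the inverse of $(-\Delta)^s-\lambda|x|^{-2s}$ on $\Hr$. For $\tau\in[0,1]$ put
\[
\mathcal K_\tau(u):=\mathcal G\left[(1-\tau)\norm u_2^{p-2}u+\tau f(u)\right].
\]
Since $\Hr$ embeds compactly in $L^p(B_1)$, the map $(\tau,u)\mapsto\mathcal K_\tau(u)$ is continuous and compact. Let $\Sigma$ be the closed set of all pairs $(\tau,u)$ with $u=\mathcal K_\tau(u)$. For such a pair, $u$ solves \eqref{eq:homotopy} with $\mu=(1-\tau)\norm u_2^{p-2}$. Define
\[
\Sigma_k^\pm:=\{(\tau,u)\in\Sigma\colon u\text{ has exactly }k\text{ nodes and }\pm\kappa(u)>0\}.
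\]

For $(\tau,u)\in\Sigma$, testing with $u$ and using the Hardy inequality gives
\begin{equation}\label{eq:test}
\left(1-\frac\lambda{\Lambda_{N,s}}\right)\norm u^2\le(1-\tau)\norm u_2^p+\tau\int_{B_1}uf(u)\dd x .
\end{equation}
By \eqref{eq:F}, $zf(z)\le\eps z^2+C_\eps|z|^p$ for every $\eps>0$. Hence there is $c>0$ such that either $u=0$ or $\norm u\geq c$. By Corollary \ref{cor:stable}, the sets $\Sigma_k^\pm$ are therefore both open and closed in $\Sigma$.

On $\Sigma_k^\pm$, Proposition \ref{prop:bounds} gives
\[
(1-\tau)\norm u_2^p+\tau\norm u_p^p\le C_k\norm u_2^2 .
\]
By H\"older's inequality the left-hand side is at least $c\norm u_2^p$, so $\norm u_2$ is bounded. Then \eqref{eq:test} bounds $\norm u$. Thus $\Sigma_k^\pm$ is compact, and it has positive distance from $\Sigma\setminus\Sigma_k^\pm$. We can therefore choose a bounded, relatively open set $\mathcal O\subset[0,1]\times\Hr$ with
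\[
\Sigma\cap\mathcal O=\Sigma\cap\overline{\mathcal O}=\Sigma_k^\pm .
\]
Let $\mathcal O_\tau$ be its section at $\tau$. By homotopy invariance, the Leray--Schauder degree $\deg(\mathrm{Id}-\mathcal K_\tau,\mathcal O_\tau,0)$ does not depend on $\tau$.

We compute the degree at $\tau=0$, where the nontrivial fixed points are eigenfunctions. Normalize $\psi_k$ so that $\kappa(\psi_k)>0$. By Proposition \ref{prop:linear}, the only fixed point in $\mathcal O_0$ is $\pm\mu_k^{1/(p-2)}\psi_k$. The differential of $\mathrm{Id}-\mathcal K_0$ at this point is
\[
\varphi\mapsto\varphi-\mu_k\,\mathcal G\left[\varphi+(p-2)(\varphi,\psi_k)_{L^2}\psi_k\right].
\]
It multiplies $\psi_i$ by $1-\mu_k/\mu_i$ if $i\ne k$, and $\psi_k$ by $2-p$. So it is invertible and has exactly $k+1$ negative eigenvalues, and the degree equals $(-1)^{k+1}$.

Consequently $\mathcal K_1$ has a fixed point $u_k^\pm$ with $(1,u_k^\pm)\in\Sigma_k^\pm$. This is a radial solution of \eqref{eq:main} with exactly $k$ nodes and with the required sign near the origin. Its nodes are simple by Theorem \ref{thm:zeros}. Finally, the radial solutions with exactly $k$ nodes form the section at $\tau=1$ of the compact set $\Sigma_k^+\cup\Sigma_k^-$.
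\end{proof}

\end{document}
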